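\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[L-Classes of Orbit Spaces]
{An Elementary Proof of the Averaging Formula for L-Classes of Singular Orbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55N33, 57N80, 57R20, 57S17}
\keywords{Witt Spaces, Intersection Homology, Finite Group Actions, $G$-Signature, L-Classes}

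\begin{abstract}
Banagl proved that the quotient of an oriented Witt pseudomanifold by a finite group of orientation preserving simplicial automorphisms is again Witt, and that in the closed case its L-class is an average of equivariant L-classes. His proof uses the intersection Dold-Thom theorem and the equivariant K-homology class of the signature operator. We prove the whole result, including the existence of the equivariant classes, with PL chains and linear algebra. The key step is to send a simplex of the orbit space to the sum of its lifts, divided by the square root of their number. This identifies the intersection chains of the orbit space with the invariant intersection chains, and it preserves intersection numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a finite group $G$ act simplicially on an oriented pseudomanifold $X$, preserving the orientation, and let $\pi:X\to X/G$ be the orbit map. When $X$ is a closed rational homology manifold, Zagier \cite{zagier} attached an $L$-class to each $g\in G$ by taking the Atiyah-Singer $g$-signatures of the fibers of invariant maps to spheres. He showed that the average of these classes gives the $L$-class of $X/G$. Banagl \cite{banagl} extended this to Witt pseudomanifolds, whose $L$-classes are those of Goresky-MacPherson \cite{gm1} and Siegel \cite{siegel}. We give a short proof of his two main results, \cite[Cor.~7.3 and Thm.~10.1]{banagl}. The first needs no compactness.

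\begin{thm*}
If $X$ is Witt, then $X/G$ is an oriented Witt pseudomanifold.
\end{thm*}

This is Theorem \ref{thm.witt} below. For closed $X$ of dimension $n$, the equivariant class $L_i(g,X)\in H_i(X;\cplx)^G$ is characterized in the range $n\le 2i-2$ by
\begin{equation}\label{equ.char}
 f_*L_i(g,X)=\Sign(g,f^{-1}(p))\in H_i(S^i;\cplx)=\cplx
\end{equation}
for all $G$-invariant PL maps $f:X\to S^i$ and generic $p\in S^i$. The other degrees are reached by taking products with spheres. We construct these classes in Section \ref{sec.lclasses} and then prove the averaging formula (Theorem \ref{thm.main}).

\begin{thm*}
If $X$ is closed and Witt, then
\[ L_*(X/G)=\frac{1}{|G|}\sum_{g\in G}\pi_*L_*(g,X)\quad\text{in } H_*(X/G;\cplx). \]
\end{thm*}

The action need not be effective, and $X$ need not be connected or normal.

The argument rests on one observation. The map $\pi$ is a covering away from the codimension two skeleton, and that skeleton contains no simplex of an allowable chain and no facet of such a simplex. Hence, for \emph{any} weights that are locally constant off the skeleton, the weighted sum of lifts commutes with the boundary on allowable chains. We choose the weight $d^{-1/2}$, where $d$ is the local number of sheets. The resulting map $T$ is an isomorphism onto the invariant intersection chains and an isometry of intersection forms (Proposition \ref{prop.transfer}). Over an open star it gives the Witt condition. Over the whole space it gives the signature of the quotient.

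In \cite{banagl}, the transfer is built from Lawson filtrations of free abelian topological groups and Gajer's intersection Dold-Thom theorem \cite{gajer}. Suspensions handle disconnected spaces, and regular neighborhood theory identifies the preimages of links. Two composition formulae and an adjointness relation then compare the signatures. Proposition \ref{prop.transfer} replaces all of these steps. The bordism invariance of $g$-signatures, due to Banagl, Leichtnam and Piazza, is proved in \cite[Prop.~9.1]{banagl} using wedge metrics and analytic K-homology. Here it follows from an invariant Lagrangian. We use no result of \cite{banagl}, and we do not treat the additional results of that paper on general ramified coverings and free actions.

Several ingredients have precedents. The transfer by lifting simplices is classical for ordinary homology \cite[Ch.~III]{bredon}. Goresky and MacPherson pulled back intersection chains in \cite{gmlef}, and Kirwan \cite{kirwan} identified the intersection cohomology of a finite quotient of a variety with the invariant part. The Lagrangian argument is the usual one for manifolds, used for singular spaces without a group in \cite{gm1,siegel}. The passage from signatures to $L$-classes is Thom's method \cite[\S 20]{ms}, in the equivariant form of Zagier and Banagl. Our contribution is the isometric form of the chain level transfer and the resulting reduction of the theorem to these classical arguments.

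Group actions on Witt spaces were studied earlier by Cappell, Shaneson and Weinberger \cite{csw} and by Curran \cite{curran}. An averaging formula for Hirzebruch classes of varieties is proved in \cite{cmss}. Recently, Aligholi \cite{aligholi} identified $L_*(g,X)$ with a localized Chern character of the signature operator. He takes the averaging formula from \cite{banagl}, and in his Remark 4.7 proposes an analytic route to it, conditional on an identity in K-homology.

\section{Witt Pseudomanifolds and Intersection Forms}\label{sec.background}

We fix conventions and state the facts about intersection homology that we need. None of them involves a group action.

An $n$-dimensional \emph{pseudomanifold} is the polyhedron $X$ of a locally finite simplicial complex in which every simplex lies in an $n$-simplex and every $(n-1)$-simplex lies in exactly two. It is \emph{closed} if it is compact. An \emph{orientation} orients the $n$-simplices so that each $(n-1)$-simplex inherits opposite orientations from its two cofaces. We stratify $X$ by the skeleta $X_{n-c}$, $c\ge2$, and put $\Sigma_X=X_{n-2}$.

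Chains are finite PL chains with real coefficients. A $j$-chain $\xi$ is \emph{allowable} if
\[ \dim(|\xi|\cap X_{n-c})\le j-c+\lfloor (c-2)/2\rfloor\quad\text{for all }c\ge2, \]
where a negative bound means that the set is empty. For $U\subset X$ open, $IC_*(U)$ is the complex of chains $\xi$ in $U$ such that $\xi$ and $\partial\xi$ are allowable. Its homology is $IH_*(U)$. The pseudomanifold is \emph{Witt} if $IH_k(\Lk\sigma)=0$ for each simplex $\sigma$ whose link has even dimension $2k\ge2$. Rational coefficients give the same condition. The \emph{open star} $\St\sigma$ is the union of the interiors of the simplices containing $\sigma$.

The following facts are in \cite{gm1,gm2,siegel}; see \cite{friedman} for a textbook account.

\begin{enumerate}
\item[(W1)] \emph{Invariance.} Intersection homology, the Witt condition and the form in (W3) are independent of the PL stratification. The product of a Witt pseudomanifold and a PL manifold is Witt.

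\item[(W2)] \emph{Cone formula.} If $\dim\Lk\sigma=2k\ge2$, then $IH_k(\St\sigma)\cong IH_k(\Lk\sigma)$.

\item[(W3)] \emph{Intersection form.} If $X$ is closed, oriented and Witt of dimension $2m$, then the finite dimensional space $IH_m(X)$ carries a nondegenerate $(-1)^m$-symmetric form $B_X$. Any two classes have representing cycles whose supports meet in a finite subset of the oriented manifold $X-\Sigma_X$. For any such cycles, $B_X$ is the sum of the local intersection numbers \cite[\S 2]{gm1}.

\item[(W4)] \emph{Lefschetz duality.} Let $W$ be a compact oriented Witt pseudomanifold of dimension $2m+1$ with collared boundary $\iota:\partial W\hookrightarrow W$. The pair $(W,\partial W)$ has a long exact sequence in intersection homology. There is a nondegenerate pairing $IH_{m+1}(W,\partial W)\times IH_m(W)\to\real$ satisfying $a\cdot\iota_*b=\pm B_{\partial W}(\partial a,b)$.
\end{enumerate}

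\section{Simplicial Actions and Orbit Pseudomanifolds}\label{sec.actions}

In this section and the next, $G$ acts simplicially on an oriented $n$-dimensional pseudomanifold $X=|K|$, preserving the orientation, and $Y=X/G$. We show that $\pi$ is a covering off the codimension two skeleton.

After two barycentric subdivisions of $K$, the action is regular \cite[III.1]{bredon}. Then $Y$ has a triangulation $\bar K$ such that $\pi:K\to\bar K$ is simplicial and injective on each simplex, and $G$ permutes the lifts of each simplex of $\bar K$ transitively. We stratify $X$ and $Y$ by the skeleta of $K$ and $\bar K$, so that $\pi^{-1}(Y_j)=X_j$. Every subdivision of $\bar K$ lifts to an invariant subdivision of $K$ with the same properties.

A simplex of $K$ whose image contains $\bar\sigma\in\bar K$ has exactly one face over $\bar\sigma$. Therefore
\begin{equation}\label{equ.star}
 \pi^{-1}(\St\bar\sigma)=\bigsqcup_{\pi\sigma=\bar\sigma}\St\sigma .
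\end{equation}

\begin{lemma}\label{lem.cover}
The orbit space $Y$ is an oriented $n$-dimensional pseudomanifold, and $\pi:X-\Sigma_X\to Y-\Sigma_Y$ is an orientation preserving finite covering.
\end{lemma}

\begin{proof}
Every simplex of $\bar K$ lies in an $n$-simplex, because its lifts do. Give each $n$-simplex of $\bar K$ the orientation of a lift. The choice of lift is irrelevant, since $G$ preserves the orientation.

Let $\tau$ be an $(n-1)$-simplex of $K$ with cofaces $\sigma_+,\sigma_-$. By transitivity on the lifts of $\pi\tau$, each $n$-simplex containing $\pi\tau$ has a lift containing $\tau$, so it is $\pi\sigma_+$ or $\pi\sigma_-$. These two induce opposite orientations on $\pi\tau$, and in particular they are distinct. Thus $Y$ is an oriented pseudomanifold, and $\pi$ maps $\St\tau$ homeomorphically onto $\St\pi\tau$. By \eqref{equ.star}, the open stars of the $(n-1)$-simplices and $n$-simplices of $\bar K$ are evenly covered. Their union is $Y-\Sigma_Y$.
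\end{proof}

\section{The Isometric Transfer and the Witt Condition}\label{sec.transfer}

Let $s$ be an oriented simplex of a subdivision of $\bar K$. Let $s_1,\dots,s_d$ be its lifts, oriented by means of $\pi$. Put
\[ T(s)=\frac{1}{\sqrt d}\,(s_1+\dots+s_d). \]
Here $d$ is the cardinality of the fiber of $\pi$ over any interior point of $s$. Hence $T$ is compatible with subdivision and extends linearly to PL chains. It need not commute with $\partial$ on arbitrary chains.

\begin{prop}\label{prop.transfer}
\begin{enumerate}
\item For every open $U\subset Y$, the map $T$ is an isomorphism of complexes $IC_*(U)\to IC_*(\pi^{-1}U)^G$. It induces an isomorphism
\[ IH_*(U)\cong IH_*(\pi^{-1}U)^G. \]
\item If $X$ and $Y$ are closed and Witt of dimension $2m$, then
\[ B_X(Ta,Tb)=B_Y(a,b)\quad\text{for all }a,b\in IH_m(Y). \]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every PL chain in $X$ is simplicial in a lifted subdivision: subdivide $\bar K$ so that the images of its simplices are subcomplexes. Since $G$ permutes $s_1,\dots,s_d$ transitively, $T$ is a bijection from the chains in $U$ to the invariant chains in $\pi^{-1}U$. We have $|T\xi|=\pi^{-1}|\xi|$, and $\pi$ respects skeleta and preserves the dimension of subpolyhedra. So $T\xi$ is allowable if and only if $\xi$ is.

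Let $\xi$ be an allowable $j$-chain and $s$ one of its simplices. As $\dim(|\xi|\cap\Sigma_Y)\le j-2$, the interiors of $s$ and of its facets lie in $Y-\Sigma_Y$. Their union is convex, so the covering of Lemma \ref{lem.cover} is trivial over it. Each facet of $s$ therefore has exactly $d$ lifts, namely the corresponding facets of $s_1,\dots,s_d$. Thus $\partial T\xi=T\partial\xi$.

It follows that $\xi\in IC_j(U)$ if and only if $T\xi\in IC_j(\pi^{-1}U)$, and that $T$ is a chain map on $IC_*(U)$. Over $\real$, taking $G$-invariants commutes with taking homology.

(2) Represent $a,b$ by cycles $\xi,\eta$ meeting in a finite subset of $Y-\Sigma_Y$. Then $T\xi$ and $T\eta$ meet in its preimage. Let $y$ be an intersection point with local intersection number $e$ and with $d$ preimages. Near each preimage, $\pi$ is an orientation preserving PL homeomorphism taking $T\xi$ and $T\eta$ to $\xi/\sqrt d$ and $\eta/\sqrt d$. So each of the $d$ preimages contributes $e/d$, and (W3) gives the claim.
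\end{proof}

\begin{thm}\label{thm.witt}
Let a finite group $G$ act simplicially on an oriented Witt pseudomanifold $X$, preserving the orientation. Then $X/G$ is an oriented Witt pseudomanifold.
\end{thm}

\begin{proof}
By Lemma \ref{lem.cover}, only the Witt condition remains. Suppose that the link of $\bar\sigma\in\bar K$ has dimension $2k\ge2$. The links of its lifts have the same dimension. By (W2), Proposition \ref{prop.transfer}(1) and \eqref{equ.star},
\[
IH_k(\Lk\bar\sigma)\cong IH_k(\St\bar\sigma)\hookrightarrow
\bigoplus_{\pi\sigma=\bar\sigma}IH_k(\St\sigma)\cong
\bigoplus_{\pi\sigma=\bar\sigma}IH_k(\Lk\sigma)=0. \qedhere
\]
\end{proof}

\section{Equivariant Signatures of Witt Spaces}\label{sec.signatures}

A \emph{$G$-Witt space} will mean a closed oriented Witt pseudomanifold with an orientation preserving simplicial action of $G$. We prove that its equivariant signatures compute the signature of the quotient and are bordism invariants.

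Let $X$ be a $G$-Witt space of dimension $2m$, and put $V=IH_m(X)\otimes\cplx$. Set $\varepsilon=1$ for $m$ even and $\varepsilon=-\sqrt{-1}$ for $m$ odd. Then
\[ h(x,y)=\varepsilon B_X(\bar x,y) \]
is a nondegenerate invariant Hermitian form on $V$. Choose an invariant inner product on $IH_m(X)$ and write $B_X(x,y)=\langle x,Ay\rangle$. The positive and negative spectral subspaces of the self-adjoint operator $\varepsilon A$ give an invariant splitting $V=V_+\oplus V_-$, with $h$ positive definite on $V_+$ and negative definite on $V_-$. If $E\subset V$ is any invariant subspace, then
\begin{equation}\label{equ.proj}
 \pm h\ge0\text{ on }E\quad\Longrightarrow\quad
 \text{the equivariant projection }E\to V_\pm\text{ is injective},
\end{equation}
because its kernel is $E\cap V_\mp$. By \eqref{equ.proj} and a dimension count, any invariant splitting into a positive and a negative definite subspace gives the same representations $V_\pm$ up to isomorphism.

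\begin{defn}
The \emph{$g$-signature} of $X$ is $\Sign(g,X)=\tr(g|V_+)-\tr(g|V_-)$. In odd dimensions it is zero.
\end{defn}

This is the definition of \cite[\S 6]{as} and \cite[\S 8]{banagl}. For even $m$, the spaces $V_\pm$ are the complexifications of the real spectral subspaces of $A$. For odd $m$, they are the $\pm\sqrt{-1}$-eigenspaces of the complex structure $J=A(AA^*)^{-1/2}$, that is, the complex representation $(IH_m(X),J)$ and its dual. In both cases $\Sign(1,X)$ is the ordinary signature $\Sign(X)$. The $g$-signature is additive under disjoint union and changes sign with the orientation.

\begin{prop}\label{prop.average}
For every $G$-Witt space $X$,
\[ \Sign(X/G)=\frac1{|G|}\sum_{g\in G}\Sign(g,X). \]
\end{prop}

\begin{proof}
In odd dimensions both sides vanish. In even dimensions, Theorem \ref{thm.witt} and Proposition \ref{prop.transfer} identify the Hermitian form of $X/G$ with the restriction of $h$ to $V^G=V_+^G\oplus V_-^G$. Its signature is $\dim V_+^G-\dim V_-^G$, and $\dim V_\pm^G$ is the average of the character of $V_\pm$.
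\end{proof}

\begin{prop}\label{prop.bordism}
Let $W$ be a compact oriented Witt pseudomanifold with collared boundary. If $G$ acts simplicially on $W$, preserving the orientation and the collar, then $\Sign(g,\partial W)=0$ for all $g\in G$.
\end{prop}

\begin{proof}
We may assume $\dim W=2m+1$. The kernel $\Lambda$ of $\iota_*:IH_m(\partial W)\to IH_m(W)$ is $G$-invariant, and by exactness it is the image of $\partial$. By (W4), a class $b$ is orthogonal to $\Lambda$ if and only if $\iota_*b=0$. Thus $\Lambda^\perp=\Lambda$. So $E=\Lambda\otimes\cplx$ is an invariant subspace of half the dimension of $V=IH_m(\partial W)\otimes\cplx$, and $h$ vanishes on it. By \eqref{equ.proj}, $E$ injects equivariantly into both $V_+$ and $V_-$. Counting dimensions gives $V_+\cong E\cong V_-$.
\end{proof}

\section{Equivariant $L$-Classes}\label{sec.lclasses}

Let $X$ be a $G$-Witt space of dimension $n$ and let $Y=X/G$. We run Thom's construction \cite[\S 20]{ms} with $g$-signatures.

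Let $\bar f:Y\to S^i$ be a PL map, $1\le i\le n$, and put $f=\bar f\pi$. Every invariant PL map $X\to S^i$ has this form. Triangulate $Y$ and $S^i$ so that $\bar f$ is simplicial, and lift the triangulation to $X$. A point $p\in S^i$ is \emph{generic} if, for some such choice, it is interior to an $i$-simplex $\Delta$. The generic points form a dense open set.

\begin{lemma}\label{lem.fiber}
For generic $p$, the fiber $F=f^{-1}(p)$ is a (possibly empty) $G$-Witt space of dimension $n-i$, and $F/G=\bar f^{-1}(p)$ as oriented pseudomanifolds. The oriented equivariant PL type of $F$ is constant as $p$ moves in the interior of $\Delta$.
\end{lemma}

\begin{proof}
Let $P$ be the poset of simplices $\sigma$ of $X$ with $f(\sigma)=\Delta$. Then $F$ is a complex of convex cells $\sigma\cap F$, $\sigma\in P$, of dimension $\dim\sigma-i$, and its face poset is $P$. As $\Delta$ is top dimensional, $P$ contains all cofaces of its members. So the cofaces of $\sigma\cap F$ in $F$ form the same poset as the cofaces of $\sigma$ in $X$. The link of a cell is the order complex of its proper cofaces. Hence $F$ inherits the pseudomanifold and Witt conditions from $X$.

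Orient each top cell $\sigma\cap F$ so that its orientation, followed by that of $S^i$, gives the orientation of $\sigma$. This rule is compatible with boundaries and with the action, so it orients $F$ invariantly. The barycentric subdivision of $F$ is the order complex of $P$. The group acts simplicially on it, and it does not depend on $p$. Finally, $\pi$ maps each top cell of $F$ by an orientation preserving linear isomorphism onto a top cell of $\bar f^{-1}(p)=F/G$.
\end{proof}

For $n\le2i-2$, the homotopy set $[Y,S^i]$ is an abelian group. The sum of two maps is formed by deforming the pair of them from $S^i\times S^i$ into $S^i\vee S^i$ and then folding. By Serre's theorem \cite{serre}, pulling back the generator of $H^i(S^i)$ gives an isomorphism $[Y,S^i]\otimes\rat\cong H^i(Y;\rat)$. Dually, with $H_i(S^i;\cplx)=\cplx$, there is an isomorphism
\begin{equation}\label{equ.serre}
 H_i(Y;\cplx)\xrightarrow{\ \cong\ }\Hom([Y,S^i],\cplx),\qquad a\mapsto(\bar f\mapsto\bar f_*a).
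\end{equation}

\begin{lemma}\label{lem.hom}
For generic $p$, the number $\Sign(g,f^{-1}(p))$ depends only on $g$ and the homotopy class of $\bar f$. If $n\le2i-2$, it defines a homomorphism $[Y,S^i]\to\cplx$.
\end{lemma}

\begin{proof}
Write $s_f(p)$ for this number. By Lemma \ref{lem.fiber}, $s_f$ is locally constant on the generic points.

Join homotopic PL maps $\bar f,\bar f'$ by a PL homotopy that is stationary near its ends, and let $H:X\times I\to S^i$ be its composite with $\pi\times\id$. Let $q$ be generic for $H$. Near its ends, $H^{-1}(q)$ is equivariantly a product. Since $X\times(0,1)$ is Witt, the proof of Lemma \ref{lem.fiber} applies to all cells off the two ends. Thus $H^{-1}(q)$ satisfies the hypotheses of Proposition \ref{prop.bordism}. Up to an overall sign, its boundary is $f'^{-1}(q)\sqcup-f^{-1}(q)$. Hence $s_f=s_{f'}$ on a dense open set.

Given generic points $p,p'$ for $f$, choose an orientation preserving PL homeomorphism $\phi$ of $S^i$ with $\phi(p')=p$. Since $\phi\bar f\simeq\bar f$, we have $s_f(q)=s_{\phi f}(q)=s_f(\phi^{-1}q)$ for a dense set of $q$. Letting $q$ tend to $p$ gives $s_f(p)=s_f(p')$.

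For additivity, represent a sum by a PL map $Y\to S^i\vee S^i$ followed by the fold. A generic fiber of the composite is the disjoint union of fibers of the two components, and these components represent the two summands.
\end{proof}

The simplicial chains of $Y$ are the coinvariants of those of $X$. So $\pi_*$ restricts to an isomorphism $H_*(X;\cplx)^G\cong H_*(Y;\cplx)$. Together with \eqref{equ.serre} and Lemma \ref{lem.hom}, this justifies the following definition.

\begin{defn}\label{def.lclass}
For $i\le n\le2i-2$, let $L_i(g,X)\in H_i(X;\cplx)^G$ be the unique class that satisfies \eqref{equ.char} for all invariant PL maps $f:X\to S^i$.
\end{defn}

Now let $0\le i\le n$ be arbitrary. Take $N\ge n-i+2$, and let $G$ act trivially on $S^N$. Definition \ref{def.lclass} applies to $X\times S^N$ in degree $i+N$. Since $i+N>n$, the K\"unneth theorem gives a unique $\lambda_N\in H_i(X;\cplx)^G$ with
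\begin{equation}\label{equ.stable}
 L_{i+N}(g,X\times S^N)=\lambda_N\times[S^N].
\end{equation}

\begin{lemma}\label{lem.stable}
The class $\lambda_N$ is independent of $N$. If $n\le2i-2$, it equals $L_i(g,X)$.
\end{lemma}

\begin{proof}
Suppose first that $n\le2i-2$. Choose a PL map $c:S^i\times S^N\to S^{i+N}$ of degree one that is a homeomorphism over some open ball. For an invariant PL map $f:X\to S^i$, a generic fiber of $c\circ(f\times\id)$ over this ball is a generic fiber $f^{-1}(p)$ of $f$. Therefore
\[ f_*\lambda_N=c_*(f\times\id)_*(\lambda_N\times[S^N])=\Sign(g,f^{-1}(p)), \]
and so $\lambda_N=L_i(g,X)$.

In general, apply this case to $X\times S^N$ and to $X\times S^{N'}$. We obtain
\begin{align*}
L_{i+N+N'}(g,X\times S^N\times S^{N'})&=\lambda_N\times[S^N]\times[S^{N'}],\\
L_{i+N+N'}(g,X\times S^{N'}\times S^{N})&=\lambda_{N'}\times[S^{N'}]\times[S^{N}].
\end{align*}
Interchanging the spheres multiplies the orientation, and hence the $L$-class, by $(-1)^{NN'}$. It multiplies the cross product by the same sign. Thus $\lambda_N=\lambda_{N'}$.
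\end{proof}

We put $L_i(g,X)=\lambda_N$ in all degrees, and $L_*(g,X)=\sum_iL_i(g,X)$. These are the classes of \cite[\S 9]{banagl}, which are specified by the same equation \eqref{equ.char} and the same stabilization. For the trivial group, the construction is the definition of the Goresky-MacPherson-Siegel class $L_*(X)$.

\section{Application: The $L$-Class of the Orbit Space}

It remains to apply Proposition \ref{prop.average} to the fibers.

\begin{thm}\label{thm.main}
Let a finite group $G$ act simplicially on a closed oriented Witt pseudomanifold $X$, preserving the orientation, with orbit map $\pi$. Then $X/G$ is a closed oriented Witt pseudomanifold, and
\[ L_*(X/G)=\frac1{|G|}\sum_{g\in G}\pi_*L_*(g,X)\quad\text{in }H_*(X/G;\cplx). \]
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm.witt}. Fix a degree $i\le n=\dim X$. We have $(X\times S^N)/G=(X/G)\times S^N$, and crossing with $[S^N]$ is injective. So by \eqref{equ.stable} we may assume $n\le2i-2$. Let $\bar f:X/G\to S^i$ be a PL map, $f=\bar f\pi$, and $p$ generic. By \eqref{equ.char}, Proposition \ref{prop.average} and Lemma \ref{lem.fiber},
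\begin{align*}
\bar f_*\Big(\frac1{|G|}\sum_{g\in G}\pi_*L_i(g,X)\Big)
&=\frac1{|G|}\sum_{g\in G}\Sign(g,f^{-1}(p))\\
&=\Sign(f^{-1}(p)/G)=\Sign(\bar f^{-1}(p))=\bar f_*L_i(X/G).
\end{align*}
By \eqref{equ.serre}, the two classes are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aligholi} M. Aligholi, \emph{On the conjectural Hodge index theorem for finite quotient spaces of singular varieties}, arXiv:2610.09171 (2026).

\bibitem{as} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{banagl} M. Banagl, \emph{Equivariant L-classes of Atiyah-Singer-Zagier type for singular spaces}, arXiv:2604.14913 (2026).

\bibitem{bredon} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{cmss} S. E. Cappell, L. Maxim, J. Sch\"urmann, J. L. Shaneson, \emph{Equivariant characteristic classes of singular complex algebraic varieties}, Comm. Pure Appl. Math. \textbf{65} (2012), 1722--1769.

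\bibitem{csw} S. E. Cappell, J. L. Shaneson, S. Weinberger, \emph{Classes topologiques caract\'eristiques pour les actions de groupes sur les espaces singuliers}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{313} (1991), 293--295.

\bibitem{curran} S. J. Curran, \emph{Intersection homology and free group actions on Witt spaces}, Michigan Math. J. \textbf{39} (1992), 111--127.

\bibitem{friedman} G. Friedman, \emph{Singular Intersection Homology}, Cambridge University Press, 2020.

\bibitem{gajer} P. Gajer, \emph{The intersection Dold-Thom theorem}, Topology \textbf{35} (1996), 939--967.

\bibitem{gm1} M. Goresky, R. MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{gm2} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{gmlef} M. Goresky, R. MacPherson, \emph{Lefschetz fixed point theorem for intersection homology}, Comment. Math. Helv. \textbf{60} (1985), 366--391.

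\bibitem{kirwan} F. Kirwan, \emph{Rational intersection cohomology of quotient varieties}, Invent. Math. \textbf{86} (1986), 471--505.

\bibitem{ms} J. W. Milnor, J. D. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\bibitem{siegel} P. H. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. \textbf{105} (1983), 1067--1105.

\bibitem{zagier} D. B. Zagier, \emph{Equivariant Pontrjagin Classes and Applications to Orbit Spaces}, Lecture Notes in Math. 290, Springer, 1972.

\end{thebibliography}

\end{document}
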